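# FACTORIZABLE DEFORMATIONS OF THE UNIVERSAL ENVELOPING SUPERALGEBRA U(osp(m|2n))

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove a Belavin–Drinfeld theorem for osp(m|2n), which describes the classical limits of the factorizable deformations of its enveloping superalgebra. Two ingredients have no analogue for Lie algebras: cycles of isotropic roots, and a symmetric matrix of additional parameters. The list is complete exactly when $m\le3$ or $n=1$. For the other values it contains every solution that avoids one explicit resonance. Hopf superalgebras of both new kinds are constructed in closed form. For osp(2|2) this quantizes every factorizable solution; there are four types, and the known $(p,q)$ deformation belongs to the first.

---

Quantum superalgebras with several parameters have been studied for more than thirty years. Parashar [1] obtained a $(p,q)$ deformation of U(osp(2|2)) by the $R$-matrix method and proposed its extension to higher rank. García, Gavarini and Paolini [2] have since constructed multiparameter versions of Yamane's superalgebras [3], and Hong and Tsymbaliuk [4] have established the orthosymplectic $R$-matrix presentation for every parity sequence. In these algebras the Cartan generators are primitive, and the extra parameters come from Reshetikhin's twist [5].

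For a simple Lie algebra, all factorizable deformations are described to first order by the theorem of Belavin and Drinfeld [6]. Karaali [7] extended their construction to superalgebras and showed by an example that it is no longer exhaustive. To our knowledge, complete lists exist only for small superalgebras such as osp(1|2) and osp(2|2), where they were found by computer [8]. Our aim is to give the classification in arbitrary rank. We use the Lagrangian subalgebra method of [6], with Delorme's theorem [9] as the input for the even part. We first classify the classical limits, then construct the Hopf structures, and finally return to osp(2|2).

Let $\mathfrak g=\mathrm{osp}(m|2n)$ over $\mathbb C$, with $m,n\ge1$, Cartan subalgebra $\mathfrak h$, root system $\Phi$ and root spaces $\mathfrak g_\alpha=\mathbb Ce_\alpha$ [10]. The invariant form identifies $\mathfrak h$ with $\mathfrak h^*$. There is an orthogonal basis with $(\varepsilon_i,\varepsilon_i)=1$ for $i\le m/2$ and $(\delta_k,\delta_k)=-1$ for $k\le n$. The even roots are $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\delta_k\pm\delta_l$, $\pm2\delta_k$, and the odd roots are $\pm\varepsilon_i\pm\delta_k$. For odd $m$ one adds the even roots $\pm\varepsilon_i$ and the odd roots $\pm\delta_k$. We call the vectors

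$$\pm\varepsilon_i\pm\varepsilon_j\pm\delta_k\pm\delta_l\qquad(i\ne j,\ k\ne l)\tag{1}$$

*resonant*. There are none if $m\le3$ or $n=1$. We need four facts about roots.

**(R1)** $[e_\alpha,e_{-\alpha}]=(e_\alpha,e_{-\alpha})\alpha$, and $[e_\alpha,e_{\alpha'}]\ne0$ whenever $\alpha+\alpha'$ is a root [10].

**(R2)** If $\beta$ is an isotropic root and $\alpha$ is a root orthogonal to it, then $\alpha+\beta$ is not a root, because roots of opposite parity never have equal norms. If $\alpha,\alpha'$ are odd and $(\alpha,\alpha')\ne0$, one of $\alpha\pm\alpha'$ is an even root. Mutually orthogonal isotropic roots, no two equal or opposite, are linearly independent.

**(R3)** Call $P\subset\Phi$ *closed* if it contains every root that is a sum of two of its elements. If $P$ is closed and $P\cup-P=\Phi$, then $P=\{\alpha:\lambda(\alpha)\ge0\}$ for some real linear form $\lambda$ [11].

**(R4)** If $\alpha\ne\alpha'$ have the same parity and $\alpha-\alpha'$ is isotropic, then either $\alpha'=-\alpha$ or $\alpha-\alpha'$ is resonant.

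To check (R4) for even roots, note that one must belong to $\mathrm{so}(m)$ and the other to $\mathrm{sp}(2n)$, with norms $2$ and $-2$. For odd roots, the $\delta$-part of the difference has norm $0$, $-2$ or $-4$. These cases give respectively $\alpha=\alpha'$, a vector (1), and $\alpha'=-\alpha$.

By a *deformation* we mean a topologically free Hopf superalgebra over $\mathbb C[[\hbar]]$ that reduces to $U(\mathfrak g)$, together with a universal $R$-matrix $\mathcal R=1+2\hbar r+O(\hbar^2)$. Its classical limit $r$ is an even element of $\mathfrak g\otimes\mathfrak g$, and $r+r_{21}$ is a multiple of the Casimir tensor $\Omega$. The deformation is *factorizable* if this multiple is non-zero. After rescaling $\hbar$ we then have

$$r+r_{21}=\Omega,\qquad[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.\tag{2}$$

To $r=\sum a_i\otimes b_i$ attach the operator $fx=\sum a_i(b_i,x)$. Give $\mathfrak g\oplus\mathfrak g$ the difference of the invariant forms on its two summands. Then (2) holds if and only if

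$$\mathfrak l=\{(fx,\,fx-x):x\in\mathfrak g\}\tag{3}$$

is a Lagrangian subalgebra. Indeed, isotropy means $f+f^*=1$, and closure under the bracket is the form of the Yang–Baxter equation given in [7, Lemma 1]. The map $(x,y)\mapsto x-y$ is injective on $\mathfrak l$, so $\mathfrak l$ meets the diagonal in zero.

We call $r$ *resonant* if $\operatorname{Ker}f$ or $\operatorname{Ker}(f-1)$ contains an element conjugate to a vector (1).

The solutions will be labelled by *data* consisting of four items.

**(D1)** A simple system $\Pi$, with positive roots $\Phi^+$, and two subsets $\Gamma_\pm\subset\Pi$. We write $L_\pm$ for the set of roots in the span of $\Gamma_\pm$, and put $\mathfrak g_\pm=\mathbb C\Gamma_\pm\oplus\bigoplus_{\alpha\in L_\pm}\mathfrak g_\alpha$.

**(D2)** A form-preserving isomorphism $\theta:\mathfrak g_+\to\mathfrak g_-$ that maps root spaces to root spaces, $\theta\mathfrak g_\alpha=\mathfrak g_{\tau\alpha}$. By (R1), $\theta\alpha=\tau\alpha$. The arrows $\alpha\to\tau\alpha$ divide $\Phi$ into cycles and maximal chains, a root outside $L_+\cup L_-$ being a chain by itself. We require that:

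- the roots in each chain have the same sign;
- the union of the cycles is $C=\{\pm\gamma_1,\dots,\pm\gamma_c\}$, where the $\gamma_i$ are mutually orthogonal isotropic simple roots;
- a cycle containing $\gamma$ also contains $-\gamma$.

**(D3)** An operator $\varphi$ on $\mathfrak h$ with

$$\varphi+\varphi^*=1,\qquad\varphi(\alpha-\tau\alpha)=\alpha\quad(\alpha\in\Gamma_+).\tag{4}$$

**(D4)** An arbitrary symmetric matrix $B$ indexed by $I=I_+\sqcup I_-$, where

$$I_+=\{\beta\in\Pi\setminus\Gamma_+:\varphi\beta=\beta\},\qquad I_-=\{\beta\in\Pi\setminus\Gamma_-:\varphi\beta=0\}.$$

A datum is *reduced* if $\varphi\alpha\ne\alpha$ for every $\alpha\in\Gamma_+$. The data with $C=\emptyset$ and $B=0$ are of the kind used in [6, 7]. When cycles are present, $\tau$ need not preserve simplicity. An example for osp(2|6) is

$$\Pi=\{\delta_1-\delta_2,\ \delta_2-\varepsilon_1,\ \varepsilon_1-\delta_3,\ 2\delta_3\},\qquad\tau(\delta_1-\delta_2)=\delta_2-\delta_3,\quad\tau(\delta_2-\varepsilon_1)=\varepsilon_1-\delta_2.$$

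Equations (4) are always solvable. Modulo the span of $C$, the map $\tau$ identifies the positive cones and so induces a bijection $\Gamma_+\setminus C\to\Gamma_-\setminus C$. This bijection has no cycles, since a root on such a cycle would never leave $L_+$. On the span of $C$ the map $\tau$ fixes no non-zero vector. Thus $1-\tau$ is injective on $\mathbb C\Gamma_+$. Since $\tau$ is an isometry, the prescribed values of $\varphi-\frac12$ are compatible with skew-symmetry. The solutions therefore form an affine space of dimension $d(d-1)/2$, where $d=|\Pi\setminus\Gamma_+|$.

Given a datum, let $r^\circ$ be the tensor whose operator is

$$\begin{gathered}f^\circ=\varphi\ \text{ on }\mathfrak h,\qquad f^\circ=(1-\theta)^{-1}\ \text{ on }\bigoplus_{\gamma\in C}\mathfrak g_\gamma,\\ f^\circ e_\alpha=\sum_{j\ge0}\theta^je_\alpha,\qquad f^\circ e_{-\alpha}=-\sum_{j\ge1}\theta^{-j}e_{-\alpha}\qquad(\alpha\in\Phi^+\setminus C).\end{gathered}\tag{5}$$

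The sums run as long as their terms are defined. The inverse exists: if $\tau^j\gamma=-\gamma$, then $\theta^j$ exchanges $\mathfrak g_{\pm\gamma}$ and preserves the skew form on their sum, so $\theta^{2j}=-1$ along that cycle. Finally, put

$$x_\beta=\sum_{j\ge0}\theta^{-j}e_{-\beta}\quad(\beta\in I_+),\qquad x_\beta=\sum_{j\ge0}\theta^je_\beta\quad(\beta\in I_-),$$

$$r=r^\circ+\sum_{\beta,\beta'\in I}B_{\beta\beta'}\,x_\beta\otimes x_{\beta'}.\tag{6}$$

**Theorem 1.**

*(a) For every datum, the tensor (6) solves (2).*

*(b) Every non-resonant solution of (2) is conjugate to the tensor (6) of a reduced datum. In particular, this gives all solutions for osp(1|2n), osp(2|2n), osp(3|2n) and osp(m|2).*

*(c) An automorphism carrying one tensor (6) to another preserves $\mathfrak h$. The tensor (6) is invariant under some Cartan subalgebra only if $\Gamma_\pm=\emptyset$ and $B=0$.*

*(d) If $m\ge4$ and $n\ge2$, there are solutions that are not conjugate to any tensor (6).*

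*Proof of (a):*

The space $\mathfrak a=\{(\varphi x,\varphi x-x):x\in\mathfrak h\}$ is Lagrangian in $\mathfrak h\oplus\mathfrak h$. It contains $(\alpha,\tau\alpha)$ for $\alpha\in L_+$, $(\beta,0)$ for $\beta\in I_+$, and $(0,\beta)$ for $\beta\in I_-$. Hence the roots in $I_\pm$ are isotropic, mutually orthogonal and orthogonal to $L_\pm$. By (R2), the roots in the span of $\Gamma_\pm\cup I_\pm$ are exactly those of $L_\pm\cup I_\pm\cup-I_\pm$.

Let $\mathfrak n$ be spanned by the $(e_\alpha,0)$ with $\alpha\in\Phi^+\setminus(L_+\cup I_+)$ and the $(0,e_{-\alpha})$ with $\alpha\in\Phi^+\setminus(L_-\cup I_-)$. Let $Z$ be spanned by the $(e_{\pm\beta},0)$ with $\beta\in I_+$ and the $(0,e_{\pm\beta})$ with $\beta\in I_-$. Define

$$\mathfrak k=\mathfrak a+\{(y,\theta y):y\in\mathfrak g_+\}+\mathfrak n.\tag{7}$$

This space is isotropic of dimension $\dim\mathfrak g-|I|$, and $\mathfrak k^\perp=\mathfrak k\oplus Z$.

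We claim that $[\mathfrak k^\perp,\mathfrak k^\perp]\subset\mathfrak k$. First, $\mathfrak n$ is the nilradical of a parabolic subalgebra containing $\mathfrak k^\perp$. Next, $\mathfrak a$ is orthogonal to the vectors $(\alpha,\tau\alpha)$, $(\beta,0)$ and $(0,\beta)$ listed above, so it normalizes the graph of $\theta$ and commutes with $Z$. The graph is a subalgebra and commutes with $Z$ by (R2). Lastly, $[Z,Z]\subset\mathfrak a$ by (R1) and (R2). This proves the claim. A Lagrangian subspace of $\mathfrak k^\perp$ contains $\mathfrak k$, and is therefore a subalgebra.

Summing along each chain shows that $(f^\circ x,f^\circ x-x)$ lies in the span of $\mathfrak k$, the $(e_\beta,0)$ with $\beta\in I_+$, and the $(0,e_{-\beta})$ with $\beta\in I_-$. This span is isotropic, so $f^\circ+f^{\circ*}=1$. The same summation gives $(x_\beta,x_\beta)\in\mathfrak k^\perp$. Since the $x_\beta$ are odd and $B$ is symmetric, the second term of (6) is skew. Thus (3) is a Lagrangian subspace of $\mathfrak k^\perp$. ∎

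*Proof of (b):*

*Step 1: The Cartan part.* Delorme's normal form [9] shows the following. If a complex reductive Lie algebra with a non-degenerate invariant symmetric form is the direct sum of two Lagrangian subalgebras, then some Cartan subalgebra is the direct sum of its intersections with them.

Apply this to the even parts of $\mathfrak g\oplus\mathfrak g$, the diagonal and $\mathfrak l$. The resulting Cartan subalgebra $\mathfrak h_1\oplus\mathfrak h_2$ meets the diagonal in half its dimension, so $\mathfrak h_1=\mathfrak h_2$. After conjugation both equal $\mathfrak h$. Then $f$ restricts to an operator $\varphi$ on $\mathfrak h$, and $\mathfrak a=\mathfrak l\cap(\mathfrak h\oplus\mathfrak h)$ is Lagrangian in $\mathfrak h\oplus\mathfrak h$. Put

$$K_+=\operatorname{Ker}(\varphi-1)=\{x:(x,0)\in\mathfrak a\},\qquad K_-=\operatorname{Ker}\varphi=\{x:(0,x)\in\mathfrak a\}.$$

These spaces are isotropic and contain no resonant vector. By (R4), two distinct roots of equal parity are congruent modulo $K_\pm$ only if they are opposite and lie in $K_\pm$. In particular, each of $K_\pm$ contains at most one pair of opposite roots.

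*Step 2: The map $\theta$.* Decompose $\mathfrak g\oplus\mathfrak g$ into *blocks* of fixed parity and fixed $\mathfrak a$-weight. The subalgebra $\mathfrak l$ is the sum of its intersections with the blocks. Since $\mathfrak a$ is Lagrangian, the weight of $(e_\alpha,0)$ records $\alpha$ modulo $K_+$, and that of $(0,e_\alpha)$ records $\alpha$ modulo $K_-$. By Step 1, a block of non-zero weight is spanned by at most one $(e_\alpha,0)$ and at most one $(0,e_{\alpha'})$. Define

$$N_+=\{\alpha:(e_\alpha,0)\in\mathfrak l\},\qquad N_-=\{\alpha:(0,e_\alpha)\in\mathfrak l\},\qquad P_\pm=\Phi\setminus(-N_\pm).$$

Because $\mathfrak l=\mathfrak l^\perp$, the set $P_+$ consists of the roots that occur in first components of elements of $\mathfrak l$, and $P_+\cup-P_+=\Phi$.

The set $P_+$ is closed. Let $\alpha,\alpha'\in P_+$ have a root as their sum, and choose elements of $\mathfrak l$, each in one block, whose first components involve $e_\alpha$ and $e_{\alpha'}$. At least one of the two roots lies outside $K_+$, and the corresponding first component is a single root vector. By (R1), the first component of the bracket involves $e_{\alpha+\alpha'}$. The same argument applies to $P_-$. By (R3) we can write $P_\pm=\{\lambda_\pm\ge0\}$. Set

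$$M_\pm=\{\alpha:\lambda_\pm(\alpha)=0\}=\Phi\setminus(N_\pm\cup-N_\pm),\qquad L_\pm=M_\pm\setminus K_\pm.$$

For $\alpha\in L_+$, the block of $(e_\alpha,0)$ meets $\mathfrak l$ in a line spanned by a vector $(e_\alpha,\theta e_\alpha)$, where $0\ne\theta e_\alpha\in\mathfrak g_{\tau\alpha}$. The same holds with the two summands exchanged, so $\tau$ is a bijection $L_+\to L_-$.

Pairing the vectors for $\alpha$ and $-\alpha$ shows that $\tau(-\alpha)=-\tau\alpha$ and that $\theta$ preserves the form. Their bracket gives $(\alpha,\tau\alpha)\in\mathfrak a$. Hence $\tau$ preserves scalar products and $K_\pm\perp M_\pm$. By (R2),

$$\alpha_1,\alpha_2,\alpha_3\in M_\pm,\quad\alpha_1+\alpha_2+\alpha_3=0\quad\Longrightarrow\quad\alpha_1,\alpha_2,\alpha_3\in L_\pm.\tag{8}$$

Let $\Pi$ be any simple system on which $\lambda_+\ge0$. Then $M_+$ is the set of roots spanned by $\Pi\cap M_+$. Each positive root that is not simple is the sum of a simple root and a positive root. So (8) yields:

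(∗) *The positive roots of $M_+\cap K_+$ are simple, and $L_+$ is the set of roots spanned by $\Pi\cap L_+$. The same holds for $M_-$, $K_-$ and $L_-$ if $\lambda_-\le0$ on $\Pi$.*

If $\alpha,\alpha'\in L_+$ and $\alpha+\alpha'$ is a root, taking the bracket in $\mathfrak l$ gives $\tau(\alpha+\alpha')=\tau\alpha+\tau\alpha'$ and $\theta[e_\alpha,e_{\alpha'}]=[\theta e_\alpha,\theta e_{\alpha'}]$. The same is true of $\tau^{-1}$ and $\theta^{-1}$. By (∗), $\tau$ extends linearly, and $\theta$ extends to a form-preserving isomorphism $\mathfrak g_+\to\mathfrak g_-$ whose graph lies in $\mathfrak l$.

*Step 3: Cycles.* The union $C$ of the cycles of $\tau$ is closed, and $C=-C$. Its even roots define a semisimple Lie algebra on which $\theta$ acts. An automorphism of a non-zero semisimple Lie algebra fixes a non-zero vector [12]. This is impossible here, because $\mathfrak l$ meets the diagonal in zero. So $C$ contains no even root, and by (R2) its roots are isotropic and mutually orthogonal.

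If $\sigma$ is the sum of the roots in one cycle, then $(\sigma,\sigma)\in\mathfrak a$, and hence $\sigma=0$. By linear independence, the cycle contains $-\gamma$ whenever it contains $\gamma$.

*Step 4: Chains.* Let $\alpha_0\to\dots\to\alpha_s$ be a maximal chain, so that $\alpha_0\notin L_-$ and $\alpha_s\notin L_+$. Its negative is a different chain, since it starts at $-\alpha_0$.

We cannot have both $\alpha_0\in M_-$ and $\alpha_s\in M_+$. Otherwise $\alpha_0\in K_-$ and $\alpha_s\in K_+$. With $\sigma=\sum\alpha_i$ we would get

$$(\sigma,\sigma)=(0,\alpha_0)+\sum_{i<s}(\alpha_i,\alpha_{i+1})+(\alpha_s,0)\in\mathfrak a,$$

so $\sigma=0$. But $(\alpha_i,\alpha_j)=(\alpha_{i+s-j},\alpha_s)=0$ for $i\le j$, so the $\alpha_i$ are linearly independent by (R2).

Nor can we have both $\alpha_0\in N_-$ and $\alpha_s\in N_+$. Otherwise $\mathfrak l$ would contain the $s+2$ independent vectors $(0,e_{\alpha_0})$, $(e_{\alpha_i},\theta e_{\alpha_i})$ for $i<s$, and $(e_{\alpha_s},0)$. The injective map $(x,y)\mapsto x-y$ would send them into a space of dimension $s+1$. Applied to the negative chain, this also excludes $\alpha_0\in-N_-$ together with $\alpha_s\in-N_+$.

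Call the chain *positive* if $\alpha_s\in N_+$ or $\alpha_0\in-N_-$. The three exclusions show that exactly one of a chain and its negative is positive. If $W$ is the union of the positive chains, then

$$\Phi=W\sqcup C\sqcup-W,\qquad N_+\cup-N_-\subset W.\tag{9}$$

*Step 5: A common simple system.* We claim that $W\cup C$ is closed. If not, there are roots $\alpha_1,\alpha_2\in W\cup C$ and $\alpha_3\in W$ with zero sum. Apply $\tau$ to this triple as long as all three roots lie in $L_+$. The stated properties are preserved, and the process stops because $\alpha_3$ lies on a chain.

By (8), the final triple is not contained in $M_+$. Its sum is zero, so $\lambda_+$ is negative on one of its members. That member lies in $-N_+\subset-W$, a contradiction.

By (R3), $W\cup C=\{\mu\ge0\}$ for some $\mu$. A small generic perturbation of $\mu$ gives a positive system with $W\subset\Phi^+\subset W\cup C$. Let $\Pi$ be its simple system. By (9), $\lambda_+\ge0$ and $\lambda_-\le0$ on $\Pi$, so (∗) applies on both sides with $\Gamma_\pm=\Pi\cap L_\pm$. The set $C=\{\mu=0\}$ is spanned by simple roots, and no sum of two of its elements is a root. Its positive elements are therefore simple. We have obtained (D1)–(D3), with the datum reduced.

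*Step 6: The matrix $B$.* Form $\mathfrak k$ and $f^\circ$ from this datum. By (∗), a positive root outside $L_+\cup I_+$ lies in $N_+$, and the negative of a positive root outside $L_-\cup I_-$ lies in $N_-$. Thus $\mathfrak k\subset\mathfrak l\subset\mathfrak k^\perp$.

The operator $b=f-f^\circ$ is skew, and $(bx,bx)\in\mathfrak k^\perp$ for all $x$. Since $\mathfrak k^\perp$ contains a complement to the diagonal, it meets the diagonal in dimension $|I|$. The vectors $(x_\beta,x_\beta)$ are supported on distinct chains, so they form a basis of this intersection. Hence $b$ is a skew operator with image in the span of the $x_\beta$, which is (6). ∎

*Proof of (c):*

Apply the Lie bracket to the component of $r$ in $\mathfrak g_{\bar0}\otimes\mathfrak g_{\bar0}$. The even roots of $L_\pm$ are spanned by simple roots of $\mathfrak g_{\bar0}$, and $\tau$ preserves their positivity. It therefore preserves their height in $\mathfrak g_{\bar0}$. For even $\alpha$ and $j\ne0$, the vector $\tau^j\alpha-\alpha$ is thus neither zero nor a root.

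By (5), the bracket equals the sum of the positive even roots. This element is regular in $\mathfrak g_{\bar0}$ and has centralizer $\mathfrak h$. So $r$ determines $\mathfrak h$, which proves the first assertion. It also shows that $\mathfrak h$ is the only Cartan subalgebra that can leave $r$ invariant.

Suppose that it does, and let $\alpha\in L_+$. Since $\tau\alpha\ne\alpha$, the vector $(e_\alpha,\theta e_\alpha)\in\mathfrak l$ splits under the diagonal action of $\mathfrak h$, and $(e_\alpha,0)\in\mathfrak l$. This contradicts orthogonality to $(e_{-\alpha},\theta e_{-\alpha})$. Hence $\Gamma_\pm=\emptyset$. Every $x_\beta\otimes x_{\beta'}$ now has non-zero weight, so $B=0$. ∎

*Proof of (d):*

Here $\mathfrak g$ has a parabolic subalgebra with Levi factor $\mathrm{gl}(2|2)\oplus\mathfrak t$, an orthogonal sum with $\mathfrak t$ central. Olshanski [13] decomposes $\mathrm{gl}(2|2)$ into the queer superalgebra $\mathrm q(2)$ and a complementary subalgebra, both isotropic.

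On $\mathrm{gl}(2|2)$, let $f$ be the corresponding projection onto $\mathrm q(2)$. Let $f$ equal $\frac12$ on $\mathfrak t$, $1$ on the nilradical and $0$ on the opposite nilradical. Then (3) is a Lagrangian subalgebra, and $\operatorname{Ker}(f-1)$ contains $\mathrm{sl}(2)$. For a tensor (6), formula (5) shows that the even part of this kernel lies in a Borel subalgebra. ∎

We now pass to the Hopf superalgebras. By Geer's extension of the Etingof–Kazhdan theorem [14], every finite-dimensional quasitriangular Lie superbialgebra is the classical limit of a quasitriangular deformation. So each tensor (6) is realized, and for $m\le3$ or $n=1$ these tensors are, up to conjugacy, precisely the classical limits of the factorizable deformations. By (c), the Cartan generators cannot be made primitive unless $\Gamma_\pm=\emptyset$ and $B=0$. All other data therefore give Hopf superalgebras outside the families of [1–4].

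Both new ingredients can also be quantized in closed form. Put $q=e^\hbar$ and $\nu=q-q^{-1}$. Let $U_q$ be the standard deformation attached to $\Pi$ [3], generated by $\mathfrak h$ and elements $E_\alpha,F_\alpha$ $(\alpha\in\Pi)$ of weights $\pm\alpha$, with

$$[E_\alpha,F_\alpha]=\frac{q^\alpha-q^{-\alpha}}{\nu},\qquad\Delta E_\alpha=E_\alpha\otimes q^\alpha+1\otimes E_\alpha,\qquad\Delta F_\alpha=F_\alpha\otimes1+q^{-\alpha}\otimes F_\alpha.\tag{10}$$

Of its remaining relations we need only $[E_\alpha,F_{\alpha'}]=0$ for $\alpha\ne\alpha'$, and $[E_\alpha,E_{\alpha'}]=[F_\alpha,F_{\alpha'}]=0$ when $(\alpha,\alpha')=0$. The classical limit of its $R$-matrix $\mathcal R$ is (6) with $\Gamma_\pm=\emptyset$ and $\varphi=\frac12$. We take $e_{\pm\alpha}$ to be the limits of $E_\alpha,F_\alpha$.

Consider any datum with $\Gamma_+=\Gamma_-=\{\gamma_1,\dots,\gamma_c\}$, $c\ge0$, and $\tau\gamma_i=-\gamma_i$. After rescaling the generators we may assume $\theta e_\gamma=-e_{-\gamma}$ and $\theta e_{-\gamma}=e_\gamma$ for $\gamma\in\Gamma_+$. Let $t$ denote both the operator $\varphi-\frac12$ and its tensor in $\Lambda^2\mathfrak h$. Put

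$$X_\beta=q^{\beta/2}F_\beta\ \ (\beta\in I_+),\qquad X_\beta=q^{-\beta/2}E_\beta\ \ (\beta\in I_-),\qquad Y_\gamma=\frac{F_\gamma+q^{-\gamma}E_\gamma}{1+q^{-\gamma}},$$

$$J=\exp\Big(-\hbar\sum_{\beta,\beta'\in I}B_{\beta\beta'}X_\beta\otimes X_{\beta'}\Big)\ \prod_{\gamma\in\Gamma_+}\big(1-\nu\,Y_\gamma\otimes Y_\gamma\big)\ q^{-t}.\tag{11}$$

**Theorem 2.** *The element (11) is a twist of $U_q$. With its product and co-unit unchanged, $U_q$ becomes a factorizable deformation with classical limit (6) and with the following structure maps.*

*Co-product:* $\quad\Delta^J(x)=J\,\Delta(x)\,J^{-1}$.

*Antipode:* $\quad S^J(x)=v\,S(x)\,v^{-1}$, where $v=\sum J'S(J'')$ and $J=\sum J'\otimes J''$.

*Universal $R$-matrix:* $\quad\mathcal R^J=J_{21}\,\mathcal R\,J^{-1}$.

*Proof:*

We must verify $J_{12}(\Delta\otimes1)J=J_{23}(1\otimes\Delta)J$. The co-unit condition is clear, and the formulae for the structure maps hold for any twist.

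The factor $q^{-t}$ is Reshetikhin's twist. For the resulting co-product $\Delta'$, the elements $\tilde E_\alpha=q^{t\alpha}E_\alpha$ and $\tilde F_\alpha=q^{t\alpha}F_\alpha$ satisfy

$$\Delta'\tilde E_\alpha=\tilde E_\alpha\otimes q^{2\varphi\alpha}+1\otimes\tilde E_\alpha,\qquad\Delta'\tilde F_\alpha=\tilde F_\alpha\otimes1+q^{2(\varphi-1)\alpha}\otimes\tilde F_\alpha.\tag{12}$$

Hence every $X_\beta$ is primitive for $\Delta'$. Within $I_+$ or within $I_-$, these elements anticommute and have zero square, because the roots are isotropic and orthogonal. For $\beta\in I_+$ and $\beta'\in I_-$,

$$X_\beta X_{\beta'}+X_{\beta'}X_\beta=q^{-(\beta,\beta')/2}\,q^{(\beta-\beta')/2}\,(F_\beta E_{\beta'}+E_{\beta'}F_\beta)=0.$$

So the $X_\beta$ generate a supercommutative Hopf subalgebra. The exponential in (11) is a twist of it, of the kind used in [15]. Both sides of the twist equation equal the exponential of the sum of three commuting copies of the exponent.

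Now fix $\gamma\in\Gamma_+$. By (4), $t\gamma=0$, so $\Delta'=\Delta$ on the subalgebra generated by $\gamma,E_\gamma,F_\gamma$. The element $G=q^{-\gamma}$ is central in this subalgebra. By (10), the element $\psi=F_\gamma+GE_\gamma=(1+G)Y_\gamma$ satisfies

$$\Delta\psi=\psi\otimes1+G\otimes\psi,\qquad\nu\psi^2=1-G^2.$$

Write $Y_i,G_i$ for the copies of $Y_\gamma,G$ in the $i$-th tensor factor. Then $Y_1Y_2=-Y_2Y_1$ and $\nu(1+G_i)Y_i^2=1-G_i$. Therefore

$$\begin{aligned}(1-\nu Y_1Y_2)\,\Delta\psi&=(1+G_1)Y_1+(1-G_1)Y_2+G_1(1+G_2)Y_2-G_1(1-G_2)Y_1\\&=(1+G_1G_2)(Y_1+Y_2).\end{aligned}$$

Dividing by $\Delta(1+G)$ gives

$$(1-\nu Y_1Y_2)\,\Delta Y_\gamma=Y_1+Y_2.\tag{13}$$

By (13), both sides of the twist equation for $1-\nu Y_\gamma\otimes Y_\gamma$ equal

$$1-\nu(Y_1Y_2+Y_1Y_3+Y_2Y_3).$$

The Hopf subalgebras attached to the different $\gamma_i$ and to $I$ supercommute with one another, by orthogonality. The product of their twists is thus a twist for $\Delta'$, and $J$ is a twist for $\Delta$.

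It remains to compute the limit. A twist $1+\hbar j+O(\hbar^2)$ adds $\frac12(j_{21}-j)$ to $r$. The three kinds of factor in (11) therefore add, respectively,

$$\sum B_{\beta\beta'}\,x_\beta\otimes x_{\beta'},\qquad\tfrac12(e_\gamma+e_{-\gamma})\otimes(e_\gamma+e_{-\gamma}),\qquad t.$$

We have $(e_\gamma,e_{-\gamma})=1=-(e_{-\gamma},e_\gamma)$. So the middle term changes the standard operator into $e_\gamma\mapsto\frac12(e_\gamma-e_{-\gamma})$, $e_{-\gamma}\mapsto\frac12(e_\gamma+e_{-\gamma})$. This is $\frac12(1+\theta)=(1-\theta)^{-1}$, as (5) requires. ∎

The factor $1-\nu Y_\gamma\otimes Y_\gamma$ may be compared with the twist of Khoroshkin and Tolstoy [16], which connects the standard co-products of two simple systems. Ours leads to a co-product that is standard for no simple system.

The matrix $B$ can be large. With $k=\min(\lfloor m/2\rfloor,n)\ge1$, choose $\Pi$ to contain the $2k-1$ roots $\delta_1-\varepsilon_1,\ \varepsilon_1-\delta_2,\ \dots,\ \delta_k-\varepsilon_k$. Assign them alternately to $I_+$ and $I_-$, which is compatible with $\varphi+\varphi^*=1$. Then (11) contains at least $k(2k-1)$ free entries of $B$.

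We now specialize to osp(2|2). Put $\beta_1=\delta_1-\varepsilon_1$ and $\beta_2=\delta_1+\varepsilon_1$, so that $t\beta_1=u\beta_1$ and $t\beta_2=-u\beta_2$ for some $u\in\mathbb C$. Up to automorphism the simple systems are $\Pi_1=\{\beta_1,\beta_2\}$ and $\Pi_2=\{-\beta_1,2\delta_1\}$.

The choices $\Gamma_+=\Pi$ and $\Gamma_+=\{2\delta_1\}$ would put an even root on a cycle. The choice $\tau\beta_1=\beta_2$ forces $\varphi\beta_1=\beta_1$ and is not reduced, and similarly for $\tau\beta_2=\beta_1$. Theorem 1 therefore leaves four types, all covered by Theorem 2:

| Type | Simple system | $u$ | Further data |
|---|---|---|---|
| I | $\Pi_1$ or $\Pi_2$ | arbitrary | none |
| II | $\Pi_2$ | $\pm\frac12$ | a non-zero $1\times1$ matrix $B$ |
| III | $\Pi_1$ | $\frac12$ | a non-zero symmetric $2\times2$ matrix $B$ |
| IV | $\Pi_1$ | $0$ | $\tau\beta_1=-\beta_1$ |

The algebra of [1] is of type I, with the ratio $p/q$ accounting for $u$. Classical solutions of types II–IV occur in Juszczak's list [8], and Karaali's example is of type III with $B$ diagonal. For type III, writing $X_a=X_{\beta_a}$, the twist (11) is

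$$J=\Big(1-\hbar\sum_{a,b=1}^2B_{ab}\,X_a\otimes X_b-\hbar^2\det B\ X_1X_2\otimes X_1X_2\Big)\,q^{-t}.\tag{14}$$

By the proof of (c), an automorphism relating two solutions of type III preserves $\mathfrak h$ and fixes $2\delta_1$. It cannot exchange $\beta_1$ and $\beta_2$, since that would reverse the sign of $u$. So it only rescales $x_{\beta_1}$ and $x_{\beta_2}$, and for $B_{11}B_{22}\ne0$ the number $\kappa=B_{12}^2/(B_{11}B_{22})$ is an invariant. Thus (14) gives a second two-parameter deformation of U(osp(2|2)), with parameters $(q,\kappa)$, no member of which is isomorphic to a $(p,q)$ deformation.

We end with two remarks. First, the proofs of Theorem 1(a)–(c) use only (R1)–(R4) and the reductivity of $\mathfrak g_{\bar0}$. They also give the complete classification for $\mathrm{sl}(m|1)$ with $m\ge2$, $D(2,1;a)$, $G(3)$ and $F(4)$. Properties (R1)–(R3) hold there [10, 11], and (R4) holds with no resonant vectors, for the following reasons.

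- The roots of $\mathrm{sl}(m|1)$ embed isometrically in those of $\mathrm{osp}(2m|2)$.
- In $D(2,1;a)$, a difference of distinct, non-opposite roots of equal parity is $\pm2\varepsilon_i$ or $\pm2\varepsilon_i\pm2\varepsilon_j$, and none of these is isotropic.
- In $G(3)$ and $F(4)$ the even roots have norms $2,6,-8$ and $1,2,-3$ respectively, so no two norms cancel. The odd roots are $v\pm w$, with $v$ in a Euclidean space orthogonal to $w$ and $(v,v)\le-(w,w)$. An isotropic difference of distinct odd roots then forces them to be opposite, by the triangle inequality.

Second, the classification concerns classical limits and does not address triangular deformations. It leaves open the resonant solutions for $m\ge4$, $n\ge2$ that are not of the form (6). For data outside Theorem 2, the deformation exists by [14], but we have not given a closed formula for it.
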